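\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\e}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert #1\right\rvert}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}

\title[Quantum variance at infinity]{A short proof of the quantum variance
formula for Hecke eigenforms at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Nordentoft, Petridis and Risager on
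the quantum variance of holomorphic Hecke eigenforms on sets shrinking to the
cusp of the modular surface. One computation covers all test functions of mean
zero and all scales above the Planck scale, and it exhibits the variance as a
sum of squares. It also corrects a Gaussian factor at half the Planck scale.
For test functions of arbitrary mean the same method gives the sharp upper
bound.
\end{abstract}

\maketitle

\section{Introduction}

Berry's random wave model \cite{Berry} predicts that the mass of a high energy
eigenfunction on a hyperbolic surface is evenly distributed, even on sets not
much larger than a wavelength. Let $\Gamma=\mathrm{PSL}_2(\Z)$ and
$M=\Gamma\backslash\HH$, and put $d\mu=y^{-2}dxdy$ and $\nu=\mu/\vol(M)$.
For fixed subsets of $M$ the prediction is a theorem of Lindenstrauss
\cite{Lin} and Soundararajan \cite{Sound} in the case of Hecke--Maass forms.
We are concerned with holomorphic forms, and with sets that move into the cusp.

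\subsection{The mass of holomorphic eigenforms}
Let $H_k$ be an orthonormal basis of Hecke eigenforms for the cusp forms of
weight $k$ on $\Gamma$. For $f\in H_k$ write
\[
 \mu_f(\psi)=\int_M\psi(z)\,y^k\abs{f(z)}^2d\mu(z).
\]
Holowinsky and Soundararajan \cite{HS} showed that $\mu_f\to\nu$ as
$k\to\infty$. Lester, Matom\"aki and Radziwi\l\l{} \cite{LMR} extended this to
sets shrinking like a small power of $1/\log k$. Luo and Sarnak bounded the
variance of $\mu_f(\psi)$ for fixed $\psi$ in \cite{LS03}, and found its
asymptotics in \cite{LS04}. Zenz \cite{Zenz} has treated the analogous problem
on the vertical geodesic.

Nordentoft, Petridis and Risager \cite{NPR} computed the variance for test
functions pushed up to height $k^\theta$, where $0<\theta<1$. The endpoint
$\theta=1$ is the Planck scale, at which equidistribution breaks down. They
discovered a transition at $\theta=1/2$, the height above which Ghosh and
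Sarnak \cite{GS} had studied the zeros of $f$. Our purpose is to give a simpler
proof of their results.

\subsection{Equidistribution above the Planck scale}
We keep the notation of \cite{NPR}. Let $B\subset M$ be the cuspidal zone
$y>1$. The space $C_0^\infty(M)$ consists of the smooth functions on $M$ which,
with all their derivatives, decay faster than any power of $y$, and whose
zero-th Fourier coefficient vanishes for large $y$. Its subspaces
$C_{0,0}^\infty(M)$ and $C_{\rm cusp}^\infty(M)$ are defined by the vanishing
of the mean and of the whole zero-th coefficient, respectively. We write
$(M,B)$ in place of $(M)$ when the support is required to lie in $B$. Finally,
$C_{\rm Eis}^\infty(M,B)$ is the space of functions in $C_{0,0}^\infty(M,B)$
that depend only on $y$.

A function on $B$ will be regarded as a $1$-periodic function on $\HH$
vanishing for $y\le1$. For $H\geq 1$ put $M_H\psi(z)=\psi(x+iy/H)$. Fix a
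smooth compactly supported $u:\R_+\to\R_{\ge0}$, and define
\[
 \mathcal V_\theta(\psi;K)=\sum_{2\mid k}u\Big(\frac{k-1}K\Big)
 \sum_{f\in H_k}L(1,\sym^2f)
 \abs{(\mu_f-\nu)(M_{(k-1)^\theta}\psi)}^2 .
\]

\begin{thm}\label{thm:ergodicity}
For $0<\theta<1$ and $\psi\in C_0^\infty(M,B)$ we have
$\mathcal V_\theta(\psi;K)\ll K^{1-\theta}$.
\end{thm}

The bound in \cite[Thm.~1.2]{NPR} is $K^{\max(9/5-2\theta,\,1-\theta)+\e}$, so
this is an improvement by a power of $K$ when $\theta<4/5$. The next theorem
shows that the exponent $1-\theta$ is best possible.

\subsection{The variance formula}
Let $\psi=\sum_hV_h(y)e(hx)\in C_{0,0}^\infty(M,B)$, where
$e(x)=e^{2\pi ix}$. Note that $\nu(M_H\psi)=\nu(\psi)/H=0$. Put $W_0=V_0$ and
$W_h=V_h+V_{-h}$ for $h\ge1$, and set
\begin{equation}\label{eq:F}
 F_j(y)=F_j^\psi(y)=\sum_{d\ge1}W_{dj}(y/d),\qquad j\ge0.
\end{equation}
For $t\ge0$ we define the non-negative Hermitian form
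\begin{equation}\label{eq:Q}
 Q_t(\psi_1,\psi_2)=\frac\pi4\sum_{j\ge0}\int_0^\infty
 F_j^{\psi_1}(y)\overline{F_j^{\psi_2}(y)}\,e^{-4\pi^2tj^2y^2}\frac{dy}{y^2},
\end{equation}
and we let $Q_\infty$ be the term $j=0$. The three regimes are given by
\[
\begin{array}{c|ccc}
 & 0<\theta<1/2 & \theta=1/2 & 1/2<\theta<1\\ \hline
 B_\theta & Q_0 & Q_1 & Q_\infty\\
 \delta_\theta & 1-2\theta & 1 & 1\\
 w_\theta(y) & 1 & e^{-4\pi^2y^2} & 0
\end{array}
\]
We write $\tau_1(n)=\sum_{d\mid n}d$, and we normalize a Hecke--Maass cusp form
of eigenvalue $s(1-s)$ by
\begin{equation}\label{eq:maass}
 \phi(z)=2\sqrt y\sum_{m\ne0}\epsilon_m\lambda_\phi(\abs m)
 K_{s-1/2}(2\pi\abs my)e(mx),
\end{equation}
with $\epsilon_m=1$ for even $\phi$ and $\epsilon_m=\sgn m$ for odd $\phi$.
The following is the main theorem \cite[Thm.~1.3]{NPR}, with the one correction
explained in Remark~\ref{rem:correction}.

\begin{thm}\label{thm:main}
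Let $0<\theta<1$.
\begin{enumerate}[label=(\roman*)]
\item\label{i} Every $\psi\in C_{0,0}^\infty(M,B)$ satisfies
\[
 \mathcal V_\theta(\psi;K)=B_\theta(\psi,\psi)K^{1-\theta}
 \int_0^\infty u(y)y^{-\theta}dy+O(K^{1-\theta-\delta_\theta}).
\]
\item\label{ii} The form $B_\theta$ depends only on the sign of $\theta-1/2$.
The space $C_{0,0}^\infty(M,B)$ is the $B_\theta$-orthogonal direct sum of
$C_{\rm cusp}^\infty(M,B)$ and $C_{\rm Eis}^\infty(M,B)$. On the first summand
$B_\theta$ vanishes when $\theta>1/2$, and on the second it does not depend on
$\theta$.
\item\label{iii} The form $B_\theta$ has a Hermitian extension to
$1_BC_{0,0}^\infty(M)$ which is continuous on $1_BC_{\rm cusp}^\infty(M)$ for
the norm
\[
 \norm\psi_{2,1}^2=\int_B\big(\abs\psi^2+\abs{\partial_x\psi}^2\big)d\mu .
\]
For this norm, $C_{\rm cusp}^\infty(M,B)$ is a dense subspace of
$1_BC_{\rm cusp}^\infty(M)$.
\item\label{iv} Let $\phi_1,\phi_2$ be Hecke--Maass cusp forms with eigenvalues
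$s_1(1-s_1)$ and $s_2(1-s_2)$. Then $B_\theta(1_B\phi_1,1_B\phi_2)$ vanishes if
one of them is odd, and otherwise equals
\begin{multline*}
 4\pi\sum_{m,n\ge1}
 \frac{\tau_1((m,n))\lambda_{\phi_1}(m)\lambda_{\phi_2}(n)}{\sqrt{mn}}\\
 \times\int_{\max(m,n)}^\infty K_{s_1-1/2}(2\pi y)
 \overline{K_{s_2-1/2}(2\pi y)}\,w_\theta(y)\frac{dy}y .
\end{multline*}
\end{enumerate}
\end{thm}

The positivity statement \cite[Cor.~1.4]{NPR} now becomes an identity.

\begin{cor}\label{cor:positive}
For an even Hecke--Maass cusp form $\phi$ of eigenvalue $s(1-s)$,
\[
 B_\theta(1_B\phi,1_B\phi)=4\pi\int_1^\infty\sum_{j\ge1}j
 \bigg|\sum_{\substack{m\le y\\ j\mid m}}\frac{\lambda_\phi(m)}{\sqrt m}\bigg|^2
 \abs{K_{s-1/2}(2\pi y)}^2w_\theta(y)\frac{dy}y\ge0 .
\]
\end{cor}

\begin{rem}\label{rem:correction}
In \cite{NPR} the weight $w_{1/2}(y)$ is printed as $e^{-2\pi^2y^2(m^2+n^2)}$.
This is a slip in a change of variables. The coefficient $V_m(y)$ is indeed
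damped by $e^{-2\pi^2m^2y^2}$, but it enters the variance at the point
$y/\abs m$; see \eqref{eq:expanded}. Inserting the weights $W_i^*$ from the
proof of \cite[Thm.~3.1]{NPR} in \cite[Thm.~2.1]{NPR} also produces
$e^{-4\pi^2y^2}$. The two weights give different values already for
$\psi=V(y)e(2x)$. The choice is not a matter of convention, since \ref{i} and
\ref{iii} determine $B_\theta$ on $1_BC^\infty_{\rm cusp}(M)$.
\end{rem}

\subsection{Comparison with earlier proofs}
Like \cite{NPR}, we follow the plan of Luo and Sarnak \cite{LS03,LS04}: unfold,
use the Hecke relations, and average the Petersson formula over $k$. The
argument is shortened in three places.

First, the off-diagonal terms involve an average of $i^kJ_{k-1}(x)$ over
$k\asymp K$. This is well known to be small for $x<K^{2-\e}$; see
\cite[\S5.5]{Iw}, \cite[Cor.~8.2]{ILS} and \cite[\S2]{Khan}. In \cite{NPR} the
sum over moduli is truncated, and the average is estimated through an
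oscillatory integral, a Taylor expansion of its phase, and Fresnel transforms.
(For $\theta>1/2$ the decay of $J_{k-1}$ is enough; see \cite{NPR2}.) We sum by
parts using the three-term recurrence for $J_n$. Each step gains a factor
$x/K^2$, and this also makes the sum over moduli converge.

Second, we apply the Hecke relations to the whole test function, and
approximate nothing until only the diagonal is left. This leads directly to the
functions $F_j$. There is no reduction to individual Poincar\'e series and no
separate analysis of the Eisenstein and mixed terms. The three ranges of
$\theta$ are distinguished only in the last line.

Third, for Theorem~\ref{thm:ergodicity} we unfold the constant function as
well. This replaces the three moment computations in \cite[\S5]{NPR}.

The only automorphic input consists of the classical identities
\eqref{eq:omega}--\eqref{eq:petersson}. We use neither Deligne's bound nor any
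estimate for symmetric square $L$-functions.

Section~\ref{sec:mean} contains a mean square formula, from which
Section~\ref{sec:variance} derives parts \ref{i} and \ref{ii} of
Theorem~\ref{thm:main}. Theorem~\ref{thm:ergodicity} is proved in
Section~\ref{sec:ergodicity}. Parts \ref{iii} and \ref{iv} are read off from
\eqref{eq:Q} in Section~\ref{sec:form}.

\section{Mean squares over a Hecke basis}\label{sec:mean}

Throughout, $K$ is large, $I\subset\R_+$ is a compact interval containing the
support of $u$, and $\kappa=k-1$ lies in $KI$. We treat $\kappa$ as a real
variable when we differentiate. The letters $A,C,q$ denote arbitrary
non-negative integers. Implied constants may depend on these, on
$\theta,u,\psi$, and on the vertical line or strip under consideration.

For $f\in H_k$ write $f(z)=c_f\sum_{n\ge1}\lambda_f(n)n^{\kappa/2}e(nz)$ with
$\lambda_f(1)=1$. The $\lambda_f(n)$ are real and $O_f(\sqrt n)$. The
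Rankin--Selberg formula, the Hecke relations and the Petersson formula state
that
\begin{gather}
 \omega_f:=\frac{\Gamma(\kappa)}{(4\pi)^\kappa}\abs{c_f}^2
 =\frac{2\pi^2}{\kappa L(1,\sym^2f)},\label{eq:omega}\\
 \lambda_f(m)\lambda_f(n)=\sum_{d\mid(m,n)}\lambda_f(mn/d^2),\label{eq:hecke}\\
 \sum_{f\in H_k}\omega_f\lambda_f(m)\lambda_f(n)=\delta_{m,n}
 +2\pi i^k\sum_{c\ge1}\frac{S(m,n;c)}c
 J_\kappa\Big(\frac{4\pi\sqrt{mn}}c\Big);\label{eq:petersson}
\end{gather}
see \cite[\S2]{ILS}. For integers $n\ge1$ and $x>0$ we have
\begin{equation}\label{eq:bessel}
 J_n(x)=\frac x{2n}\big(J_{n-1}(x)+J_{n+1}(x)\big),\qquad \abs{J_n(x)}\le1,
\end{equation}
and $J_n(x)\ll x^{-1/2}$ uniformly for $x\ge2n$; see
\cite[\S\S2.12, 2.2, 13.74]{Watson}.

\begin{lem}\label{lem:bessel}
Let $g$ be smooth and supported in $KI$, with $|g^{(q)}|\le K^{-q}$ for
$q\le A+2$. Then for all $x>0$
\[
 \sum_{n\ \mathrm{odd}}i^ng(n)J_n(x)\ll (x/K^2)^A .
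\]
\end{lem}

\begin{proof}
Put
\[
 Dg(t)=\frac12\Big(\frac{g(t+1)}{t+1}-\frac{g(t-1)}{t-1}\Big)
 =\frac12\int_{t-1}^{t+1}\Big(\frac{g(v)}v\Big)'dv .
\]
Inserting the recurrence \eqref{eq:bessel} and shifting the index, we obtain
for either residue class $r$ modulo $2$
\[
 \sum_{n\equiv r}i^ng(n)J_n(x)=ix\sum_{n\equiv r+1}i^nDg(n)J_n(x).
\]
We apply this $N\le A+2$ times. Each application of $D$ divides by
$v\asymp K$, differentiates, and averages. Hence $D^Ng\ll K^{-2N}$, and $D^Ng$
is supported within distance $N$ of $KI$. Our sum is therefore
\[
 \ll (x/K^2)^N\sum_{n\asymp K}\abs{J_n(x)} .
\]
The last sum is $O(K)$ for all $x$, and $O(Kx^{-1/2})$ for $x\ge K^{3/2}$. It
is thus always $O(\max(1,K^4/x^2))$. Take $N=A+2$ if $x\le K^2$, and $N=A$
otherwise.
\end{proof}

Our sums will run over the pairs of integers
\[
 p=(j,\ell),\qquad 0\le j<\ell,\qquad j\equiv\ell\pmod2 .
\]
To such a pair we attach the positive integer $n_p=(\ell^2-j^2)/4$.

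\begin{prop}\label{prop:mean}
Let $A\ge2$. Let $a_p(\kappa)$ be smooth functions on $KI$ such that
$\kappa^q\partial_\kappa^qa_p\ll b_p$ for $q\le A+2$, where the $b_p$ do not
depend on $\kappa$ and $R=\sum_pb_p(\ell/K)^A$ is finite. Then
\begin{multline*}
 \sum_{2\mid k}u\Big(\frac\kappa K\Big)\sum_{f\in H_k}L(1,\sym^2f)
 \Big|\omega_f\sum_pa_p\lambda_f(n_p)\Big|^2\\
 =\sum_{2\mid k}u\Big(\frac\kappa K\Big)\frac{2\pi^2}\kappa\mathcal D(\kappa)
 +O\Big(\frac{R^2}K\Big),
\end{multline*}
where $\mathcal D(\kappa)=\sum_{n_p=n_{p'}}a_p\overline{a_{p'}}$. If moreover
$X>0$ and $\sigma\in\R$ are such that $a_p\ll(1+j)^{-C}(X/\ell)^\sigma$ for
every $C$, then
\begin{equation}\label{eq:collisions}
 \mathcal D(\kappa)=\sum_p\abs{a_p}^2+O(X^{2\sigma}).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:omega} we have $L(1,\sym^2f)\omega_f^2=2\pi^2\omega_f/\kappa$.
Expand the square and apply \eqref{eq:petersson}. The Kronecker delta gives the
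main term. For each $p,p',c$ we estimate the sum over $k$ by
Lemma~\ref{lem:bessel}, with
\[
 g(\kappa)=u(\kappa/K)\kappa^{-1}a_p\overline{a_{p'}},\qquad
 x=4\pi\sqrt{n_pn_{p'}}/c\le\pi\ell\ell'/c .
\]
Since $\abs{S(m,n;c)}\le c$, the off-diagonal terms contribute
\[
 \ll\frac1K\sum_{p,p'}b_pb_{p'}\sum_{c\ge1}\Big(\frac{\ell\ell'}{cK^2}\Big)^A
 \ll\frac{R^2}K .
\]

For \eqref{eq:collisions} we factor a difference of squares, as in
\cite[\S2]{NPR}. If $n_p=n_{p'}$ and $p\ne p'$, then $\ell\ne\ell'$, and so
\[
 \ell+\ell'\le|\ell^2-\ell'^2|=|j^2-j'^2| .
\]
For given $j,j'$, the sum of $(\ell\ell')^{-\sigma}$ over these terms is thus
at most a fixed power of $(1+j)(1+j')$. It remains to take $C$ large and sum
over $j,j'$.
\end{proof}

\section{Evaluating the quantum variance}\label{sec:variance}

\subsection{An exact formula for the mass}
With Section~\ref{sec:ergodicity} in mind we allow slightly more general test
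functions. Call a smooth $1$-periodic function $\psi=\sum_hV_h(y)e(hx)$ on $\HH$
\emph{admissible} if it vanishes for $y\le1/2$, if $V_0$ is constant for large
$y$, and if $\psi-V_0$ and its derivatives decay rapidly as $y\to\infty$.
Define $W_h$ and $F_j$ as in \eqref{eq:F}, and write
$\widetilde F(s)=\int_0^\infty F(y)y^{-s-1}dy$. For $\Re s>1$ we have
\[
 \widetilde F_j(s)=\sum_{d\ge1}d^{-s}\widetilde W_{dj}(s),\qquad
 \widetilde F_0(s)=\zeta(s)\widetilde V_0(s)
 =\frac{\zeta(s)}s\int_0^\infty V_0'(y)y^{-s}dy .
\]
For $h\ge1$, integration by parts in $x$ and $y$ shows that $\widetilde W_h$ is
entire and $O(h^{-C}(1+\abs s)^{-C})$ in vertical strips. Also $V_0'$ has
compact support, and $\zeta$ grows polynomially in vertical strips. Hence the
$\widetilde F_j$ are entire, apart from possible simple poles of
$\widetilde F_0$ at $0$ and $1$. Away from these poles,
\begin{equation}\label{eq:Fdecay}
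 \widetilde F_j(s)\ll(1+j)^{-C}(1+\abs s)^{-C}
\end{equation}
in vertical strips. There is no pole at $0$ if $V_0$ has compact support, and
\begin{equation}\label{eq:residue}
 \operatorname*{Res}_{s=1}\widetilde F_0(s)=\int_0^\infty\!\!\int_0^1\psi\,d\mu .
\end{equation}

\begin{lem}\label{lem:unfold}
Let $\psi$ be admissible, $H\ge1$ and $f\in H_k$. Put $X=\kappa/(2\pi H)$ and
$G_\kappa(s)=\kappa^{-s}\Gamma(\kappa+s)/\Gamma(\kappa)$. Then
\[
 \int_0^\infty\!\!\int_0^1\psi(x+iy/H)\,y^k\abs{f(z)}^2d\mu
 =\omega_f\sum_pa_p\lambda_f(n_p),
\]
where
\begin{equation}\label{eq:a}
 a_p=\Big(1-\frac{j^2}{\ell^2}\Big)^{\kappa/2}\frac1{2\pi i}
 \int_{(2)}\widetilde F_j(s)G_\kappa(s)\Big(\frac X\ell\Big)^sds .
\end{equation}
\end{lem}

\begin{proof}
After integration in $x$ the left-hand side is
\[
 \abs{c_f}^2\sum_{m,n\ge1}\lambda_f(m)\lambda_f(n)(mn)^{\kappa/2}
 \int_0^\infty V_{n-m}(y/H)e^{-2\pi(m+n)y}y^\kappa\frac{dy}y .
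\]
The terms decay exponentially in $m+n$, so we may rearrange freely. Apply
\eqref{eq:hecke}, write $m=dr_1$ and $n=dr_2$, and replace $y$ by $y/d$. Then
$d$ survives only in the factor $V_{d(r_2-r_1)}(y/(dH))$. With $j=\abs{r_2-r_1}$
and $\ell=r_1+r_2$ we have $r_1r_2=n_p$, and summing over $d$ gives
\[
 \abs{c_f}^2\sum_p\lambda_f(n_p)n_p^{\kappa/2}
 \int_0^\infty F_j(y/H)e^{-2\pi\ell y}y^\kappa\frac{dy}y .
\]
Now insert $F_j(y)=\frac1{2\pi i}\int_{(2)}\widetilde F_j(s)y^sds$, integrate
in $y$, and use the definition of $\omega_f$.
\end{proof}

We need two standard estimates for $G_\kappa$; compare \cite[\S2]{LS03} and
\cite[\S2]{Khan}. For $s$ in a fixed vertical strip,
\begin{equation}\label{eq:G}
 (\kappa\partial_\kappa)^qG_\kappa(s)\ll(1+\abs s)^q,\qquad
 G_\kappa(s)=1+O\big((1+\abs s)^2/\kappa\big).
\end{equation}
Indeed, $\abs{G_\kappa(s)}\le G_\kappa(\Re s)\ll1$. For $\Re z\geq 1$ the
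function $\Psi=\Gamma'/\Gamma$ satisfies $\Psi(z)=\log z+O(1/\Re z)$ and
$\Psi^{(q+1)}(z)\ll(\Re z)^{-q-1}$. Moreover
\[
 \partial_\kappa G_\kappa(s)
 =G_\kappa(s)\int_0^s\Big(\Psi'(\kappa+z)-\frac1\kappa\Big)dz,\qquad
 \partial_sG_\kappa(s)=G_\kappa(s)\big(\Psi(\kappa+s)-\log\kappa\big).
\]
The first identity gives the first estimate by induction on $q$. The second
gives $\partial_sG_\kappa(s)\ll(1+\abs s)/\kappa$, which we integrate starting
from $G_\kappa(0)=1$.

We shall also use the elementary bound
\begin{equation}\label{eq:exp}
 (v\partial_v)^qe^{-\beta v}\ll1,\qquad\text{uniformly for }\beta\ge0,\ v>0 .
\end{equation}
It holds because the left-hand side is $e^{-\beta v}$ times a fixed polynomial
in $\beta v$.

\subsection{The variance at all scales}
From now on $H=\kappa^\theta$, so that $X=\kappa^{1-\theta}/(2\pi)$.

\begin{thm}\label{thm:uniform}
For $0<\theta<1$ and $\psi\in C_{0,0}^\infty(M,B)$ we have
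\[
 \mathcal V_\theta(\psi;K)=2\sum_{2\mid k}u\Big(\frac\kappa K\Big)
 \kappa^{-\theta}Q_{\kappa^{2\theta-1}}(\psi,\psi)+O(K^{-\theta}).
\]
\end{thm}

\begin{proof}
Since $V_0$ has compact support and $\psi$ has mean zero, every
$\widetilde F_j$ is entire. By \eqref{eq:Fdecay} and Mellin inversion,
\begin{equation}\label{eq:Fsize}
 (y\partial_y)^qF_j(y)\ll(1+j)^{-C}y^{-A},
\end{equation}
and $F_j(y)=0$ for $y\le1$ by definition. In particular \eqref{eq:Q} converges.

We may move the contour in \eqref{eq:a} to any line $\Re s=\sigma$. The factor
in front of the integral has the form $e^{-\beta\kappa}$ with $\beta\geq 0$,
and $\kappa\partial_\kappa X^s=(1-\theta)sX^s$. Hence \eqref{eq:Fdecay},
\eqref{eq:G} and \eqref{eq:exp} give
\begin{equation}\label{eq:abound}
 \kappa^q\partial_\kappa^qa_p\ll(1+j)^{-C}(X/\ell)^\sigma
 \qquad\text{for every }\sigma\in\R .
\end{equation}
Apply Proposition~\ref{prop:mean} with
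$b_p=(1+j)^{-2}(K^{1-\theta}/\ell)^{A+2}$. Then $R\ll K^{2-\theta A}$, which is
negligible for large $A$ because $\theta>0$. The error in
\eqref{eq:collisions}, taken with $\sigma=-A$, is negligible because
$\theta<1$. Therefore, for every $A$,
\begin{equation}\label{eq:diagonal}
 \mathcal V_\theta(\psi;K)=\sum_{2\mid k}u\Big(\frac\kappa K\Big)
 \frac{2\pi^2}\kappa\sum_p\abs{a_p}^2+O(K^{-A}).
\end{equation}

It remains to evaluate $\sum_p\abs{a_p}^2$. Put
$\rho_p=(1+j)^{-1}\min(1,X/\ell)$, so that $F_j(X/\ell)\ll\rho_p$ and
$\sum_p\rho_p^2\ll X$. The second estimate in \eqref{eq:G}, used on the lines
$\sigma=0$ and $\sigma=1$, gives
\[
 a_p=(1-j^2/\ell^2)^{\kappa/2}\big(F_j(X/\ell)+O(\rho_p/\kappa)\big).
\]
For $0\le v\le1$ we have
$1\ge e^{\kappa v}(1-v)^\kappa\ge(1-v^2)^\kappa\ge1-\kappa v^2$, and hence
$0\le e^{-\kappa v}-(1-v)^\kappa\le\kappa v^2e^{-\kappa v}\le1/\kappa$. Take
$v=j^2/\ell^2$, and put $t=\kappa^{2\theta-1}$, so that $\kappa=4\pi^2tX^2$. We
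find that
\[
 \abs{a_p}^2=\Phi_j(\ell/X)+O(\rho_p^2/\kappa),\qquad
 \Phi_j(v)=\abs{F_j(1/v)}^2e^{-4\pi^2tj^2/v^2}.
\]

Set $\Phi_j(v)=0$ for $v\le0$. By \eqref{eq:exp} and \eqref{eq:Fsize}, the
function $\Phi_j$ is smooth on $\R$ and supported in $[0,1]$, and
$\Phi_j^{(q)}(v)\ll(1+j)^{-C}\abs v^A$ uniformly in $t$. We may thus drop the
condition $\ell>j$ at a total cost of $O(X^{-A})$. Poisson summation over
$\ell\equiv j\pmod 2$ then gives
\[
 \sum_p\abs{a_p}^2=\frac X2\sum_{j\ge0}\int_0^\infty\Phi_j(v)\,dv
 +O\Big(\frac X\kappa\Big)
 =\frac{2X}\pi Q_t(\psi,\psi)+O(\kappa^{-\theta}).
\]
Inserting this in \eqref{eq:diagonal} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \ref{i} and \ref{ii}]
By \eqref{eq:Fsize} and the support of $F_j$, we have for all $t\geq0$
\[
 Q_t(\psi,\psi)=Q_0(\psi,\psi)+O(t),\qquad
 Q_t(\psi,\psi)=Q_\infty(\psi,\psi)+O(e^{-t}).
\]
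Hence $Q_{\kappa^{2\theta-1}}(\psi,\psi)=B_\theta(\psi,\psi)+O(K^{-\delta_\theta})$
in all three regimes. Part \ref{i} follows from Theorem~\ref{thm:uniform} and
the Riemann sum approximation
\[
 2\sum_{2\mid k}u(\kappa/K)\kappa^{-\theta}
 =K^{1-\theta}\int_0^\infty u(y)y^{-\theta}dy+O(K^{-\theta}).
\]
For \ref{ii}, write $\psi=(\psi-V_0)+V_0$. The $F_j$ with $j\ge1$ depend only
on the first summand, and $F_0$ depends only on the second. All the assertions
can now be read off from \eqref{eq:Q}.
\end{proof}

\begin{rem}
The statement of \cite[Thm.~1.3]{NPR} asks only for some $\delta_\theta>0$. For
$\theta\le1/2$ our exponent is at least the one listed in
\cite[Thm.~3.1]{NPR}. For $\theta>1/2$ the exponent $1+2\theta$ is obtained
there for non-zero frequencies. In that case $a_p=0$ for $j=0$, while for
$j\ge1$ the factor in front of the integral in \eqref{eq:a} is at most
$e^{-\kappa/(2\ell^2)}\ll(\ell^2/\kappa)^A$. The line $\sigma=2A+1$ gives
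$a_p\ll(1+j)^{-C}(X/\ell)(X^2/\kappa)^A$. So by \eqref{eq:diagonal} the
variance of a cuspidal $\psi$ decays faster than any power of $K$ when
$\theta>1/2$.

For non-zero $\psi\in C_{\rm Eis}^\infty(M,B)$, on the other hand, no exponent
larger than $1$ is possible. The next term $s(s-1)/(2\kappa)$ in Stirling's
expansion of $G_\kappa(s)$ changes $F_0$ into $F_0+y^2F_0''/(2\kappa)$, and
contributes to the variance the secondary term
\[
 -\frac\pi4K^{-\theta}\int_0^\infty u(y)y^{-1-\theta}dy
 \int_0^\infty\abs{F_0'(y)}^2dy .
\]
\end{rem}

\section{Quantum ergodicity near the cusp}\label{sec:ergodicity}

When $\nu(\psi)\ne0$ the function $\widetilde F_0$ has a pole at $s=1$. We
cancel it by writing the constant function as a Poincar\'e series, by means of
the usual smooth substitute for a fundamental domain.

\begin{proof}[Proof of Theorem~\ref{thm:ergodicity}]
Choose a smooth $\eta:\R\to[0,1]$ with $\eta(y)=0$ for $y\le1/2$ and
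$\eta(y)=1$ for $y\ge3/4$, and put
\[
 \chi(z)=\eta(y)\Big/\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\eta(\Im\gamma z).
\]
The denominator is a locally finite sum. It is at least $1$, since every orbit
reaches height $\sqrt3/2$. It equals $1$ for $y\ge2$, since
$\Im\gamma z\le1/y$ for $\gamma\notin\Gamma_\infty$. Thus $\chi$ is admissible,
and $\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\chi(\gamma z)=1$. Unfolding
gives
\[
 \int_0^\infty\!\!\int_0^1\chi\,y^k\abs f^2d\mu=1,\qquad
 \int_0^\infty\!\!\int_0^1\chi\,d\mu=\vol(M).
\]
Apply Lemma~\ref{lem:unfold} to $\psi$ with $H=\kappa^\theta$, and to $\chi$
with $1$ in place of $H$. Since $\nu(M_H\psi)=\nu(\psi)/H$, we obtain
$(\mu_f-\nu)(M_H\psi)=\omega_f\sum_pa_p\lambda_f(n_p)$, where now
\[
 a_p=\Big(1-\frac{j^2}{\ell^2}\Big)^{\kappa/2}\frac1{2\pi i}\int_{(2)}
 \bigg(\frac{\widetilde F_j^\psi(s)}{H^s}
 -\frac{\nu(\psi)\widetilde F_j^\chi(s)}H\bigg)
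 G_\kappa(s)\Big(\frac\kappa{2\pi\ell}\Big)^sds .
\]
By \eqref{eq:residue} the residues at $s=1$ cancel. We may therefore move to
any line $\Re s=\sigma>0$, and as in \eqref{eq:abound} we get
\[
 \kappa^q\partial_\kappa^qa_p\ll(1+j)^{-C}H^{-\min(\sigma,1)}(K/\ell)^\sigma .
\]

For $\sigma<1$ this is $\ll(1+j)^{-C}(X/\ell)^\sigma$. Using $\sigma=1/4$ for
$\ell\le X$ and $\sigma=3/4$ for $\ell>X$, we see that
$\sum_p\abs{a_p}^2\ll X$. Then \eqref{eq:collisions} with $\sigma=1/4$ gives
$\mathcal D(\kappa)\ll X$. Next take $A=2$ in Proposition~\ref{prop:mean}, and
use $\sigma=2$ for $\ell\le K$ and $\sigma=4$ for $\ell>K$. This gives
\[
 R\ll K^{-\theta}\sum_{\ell\ge1}\min(1,K^2/\ell^2)\ll K^{1-\theta}.
\]
Hence $\mathcal V_\theta(\psi;K)\ll K^{1-\theta}+K^{1-2\theta}\ll K^{1-\theta}$.
\end{proof}

\section{Extension of \texorpdfstring{$B_\theta$}{B} and its values on
truncated Maass forms}\label{sec:form}

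\begin{proof}[Proof of Theorem~\ref{thm:main} \ref{iii}]
For $\psi\in1_BC_{0,0}^\infty(M)$ we define $F_j$ by \eqref{eq:F} when $j\ge1$.
Since truncation may change the mean, we put
\[
 F_0(y)=\sum_{d\ge1}V_0(y/d)-y\int_0^\infty V_0(v)\frac{dv}{v^2}.
\]
On $C_{0,0}^\infty(M,B)$ this agrees with \eqref{eq:F}. We extend $B_\theta$ by
formula \eqref{eq:Q}, and must check convergence. Let $\norm\cdot$ be the norm
of $L^2(\R_+,dy/y^2)$.

The function $v\mapsto V_0(1/v)$ has compact support and bounded variation.
Comparing its Riemann sum of mesh $1/y$ with its integral shows that
$\abs{F_0(y)}$ is at most its total variation. Also $F_0(y)\ll y$ for $y\le1$.
Thus $\norm{F_0}<\infty$.

For $j\ge1$ let $F_j^*(y)=\sum_d\abs{W_{dj}(y/d)}$. Since
$\norm{W(\cdot/d)}=d^{-1/2}\norm W$, Minkowski's inequality and Parseval's
identity give
\begin{equation}\label{eq:minkowski}
\begin{split}
 \Big(\sum_{j\ge1}\|F_j^*\|^2\Big)^{1/2}
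 &\le\sum_{d\ge1}d^{-1/2}\Big(\sum_{j\ge1}\norm{W_{dj}}^2\Big)^{1/2}\\
 &\le\zeta(3/2)\Big(\sum_{h\ge1}h^2\norm{W_h}^2\Big)^{1/2}
 \le\zeta(3/2)\norm\psi_{2,1}.
\end{split}
\end{equation}
So \eqref{eq:Q} converges absolutely. On $1_BC_{\rm cusp}^\infty(M)$ we have
$F_0=0$, and the Cauchy--Schwarz inequality yields
\[
 \abs{B_\theta(\psi_1,\psi_2)}\le\frac\pi4\zeta(3/2)^2
 \norm{\psi_1}_{2,1}\norm{\psi_2}_{2,1}.
\]

For density we use a smooth cut-off, as in \cite[\S6]{NPR}. Let
$\psi\in1_BC_{\rm cusp}^\infty(M)$, and let $\eta$ be as in
Section~\ref{sec:ergodicity}. Then $\eta((y-1)/\e)\psi$ lies in
$C_{\rm cusp}^\infty(M,B)$. The cut-off commutes with $\partial_x$, so these
functions tend to $\psi$ in $\norm\cdot_{2,1}$ as $\e\to0^+$, by dominated
convergence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} \ref{iv} and
Corollary~\ref{cor:positive}]
Let $\psi_1,\psi_2\in1_BC_{\rm cusp}^\infty(M)$. In the $j$-th term of
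\eqref{eq:Q} replace $y$ by $y/j$. This produces a factor $j$, turns the
exponential into $w_\theta(y)$, and turns $F_j(y)$ into
$\sum_{m\ge1,\,j\mid m}W_m(y/m)$. By \eqref{eq:minkowski} we may sum over $j$
first, and we get
\begin{equation}\label{eq:expanded}
 B_\theta(\psi_1,\psi_2)=\frac\pi4\sum_{m,n\ge1}\tau_1((m,n))\int_0^\infty
 W_m^{\psi_1}\Big(\frac ym\Big)\overline{W_n^{\psi_2}\Big(\frac yn\Big)}
 w_\theta(y)\frac{dy}{y^2}.
\end{equation}
Now take $\psi=1_B\phi$ with $\phi$ as in \eqref{eq:maass}. If $\phi$ is odd,
every $W_m$ vanishes. If $\phi$ is even, then
\[
 W_m(y/m)=4\lambda_\phi(m)\sqrt{y/m}\,K_{s-1/2}(2\pi y)\,1_{y>m}.
\]
Substituting this in \eqref{eq:expanded} proves \ref{iv}. Substituting it
before summing over $j$ proves the corollary.
\end{proof}

\begin{rem}
Up to the correction in Remark~\ref{rem:correction}, formula
\eqref{eq:expanded} is the cuspidal part of the form defined in
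\cite[\S4]{NPR}. On $C_{0,0}^\infty(M,B)$ the Eisenstein parts agree as well.
Let $b_2(v)=\frac12(\{v\}^2-\{v\}+\frac16)$ and $U(y)=(y^2V_0'(y))'$. The
Euler--Maclaurin formula gives $F_0(y)=-\int_0^\infty b_2(v)U(y/v)v^{-2}dv$,
and this turns $Q_\infty$ into the triple integral found there.
\end{rem}

\begin{thebibliography}{99}

\bibitem{Berry} M.~V. Berry, \emph{Regular and irregular semiclassical
wavefunctions}, J. Phys. A \textbf{10} (1977), 2083--2091.

\bibitem{GS} A.~Ghosh and P.~Sarnak, \emph{Real zeros of holomorphic Hecke cusp
forms}, J. Eur. Math. Soc. \textbf{14} (2012), 465--487.

\bibitem{HS} R.~Holowinsky and K.~Soundararajan, \emph{Mass equidistribution
for Hecke eigenforms}, Ann. of Math. (2) \textbf{172} (2010), 1517--1528.

\bibitem{Iw} H.~Iwaniec, \emph{Topics in classical automorphic forms}, Graduate
Studies in Mathematics, vol.~17, Amer. Math. Soc., 1997.

\bibitem{ILS} H.~Iwaniec, W.~Luo and P.~Sarnak, \emph{Low lying zeros of
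families of $L$-functions}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{91}
(2000), 55--131.

\bibitem{Khan} R.~Khan, \emph{Non-vanishing of the symmetric square
$L$-function at the central point}, Proc. Lond. Math. Soc. (3) \textbf{100}
(2010), 736--762.

\bibitem{LMR} S.~Lester, K.~Matom\"aki and M.~Radziwi\l\l, \emph{Small scale
distribution of zeros and mass of modular forms}, J. Eur. Math. Soc.
\textbf{20} (2018), 1595--1627.

\bibitem{Lin} E.~Lindenstrauss, \emph{Invariant measures and arithmetic quantum
unique ergodicity}, Ann. of Math. (2) \textbf{163} (2006), 165--219.

\bibitem{LS03} W.~Luo and P.~Sarnak, \emph{Mass equidistribution for Hecke
eigenforms}, Comm. Pure Appl. Math. \textbf{56} (2003), 874--891.

\bibitem{LS04} W.~Luo and P.~Sarnak, \emph{Quantum variance for Hecke
eigenforms}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{37} (2004), 769--799.

\bibitem{NPR} A.~C. Nordentoft, Y.~N. Petridis and M.~S. Risager, \emph{Small
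scale equidistribution of Hecke eigenforms at infinity}, arXiv:2011.05810.
Statements and numbering refer to the arXiv version.

\bibitem{NPR2} A.~C. Nordentoft, Y.~N. Petridis and M.~S. Risager, \emph{Bounds
on shifted convolution sums for Hecke eigenforms}, arXiv:2103.01248.

\bibitem{Sound} K.~Soundararajan, \emph{Quantum unique ergodicity for
$\mathrm{SL}_2(\Z)\backslash\HH$}, Ann. of Math. (2) \textbf{172} (2010),
1529--1538.

\bibitem{Watson} G.~N. Watson, \emph{A treatise on the theory of Bessel
functions}, 2nd ed., Cambridge University Press, 1944.

\bibitem{Zenz} P.~Zenz, \emph{Quantum variance for holomorphic Hecke cusp forms
on the vertical geodesic}, arXiv:2111.04713.

\end{thebibliography}

\end{document}
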